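\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}

\def\eq#1{eq.$\,$(\ref{#1})}
\def\Eq#1{Eq.$\,$(\ref{#1})}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}
\def\Ex{\mathbb{E}}
\def\rb{\bar\rho}
\def\stmt#1{\medskip\noindent{\bf #1.}}

\begin{document}

\title{How Fast Subjective Quantum Probabilities Become Objective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well an $n\times n$ density matrix can be predicted after an arbitrary joint measurement on $N$ copies. The smallest worst-case expected relative entropy is $\lfloor n^2/4\rfloor(\log N)/N+O(1/N)$. We find its exact value for a qubit, its $1/N$ term for every even $n$, and its size up to absolute constants for every dimension and rank. The optimal strategy is a quantum form of Laplace's rule of succession. After the same measurement, all Bayesian observers with smooth positive priors attain the leading term, and they agree with each other to order $1/N$ whatever the outcome.
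\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Two people who disagree about a coin can settle the matter by tossing it. Unless one of them is dogmatic, their predictions approach each other and the truth. We also know how long this takes. If error is measured by relative entropy, the best guarantee available after $N$ tosses is asymptotically $1/(2N)$ \cite{bs}, and Laplace's rule of succession comes within a factor of two of it.

Srednicki \cite{sred}, in accord with Caves, Fuchs, and Schack \cite{cfs}, explained that quantum probabilities become objective in the same way. Observers assign priors to density matrices, and enough data bring all but the strongly biased into agreement. That argument gives no bound on the error of the resulting predictions, and no measure of bias. It also leaves open how much a noninformative prior should favor pure states.

Our aim is to answer these questions sharply. For an $n$-dimensional system, we show that the best guarantee on the expected relative entropy, over all measurements on $N$ copies and all ways of using the data, is
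\begin{equation}
\Big\lfloor\frac{n^2}{4}\Big\rfloor\frac{\log N}{N}+O(1/N).
\label{main}
\end{equation}
One measurement lets every observer with a smooth positive prior achieve this. We also give bounds for finite $N$ and any rank, the exact answer for a qubit, and the coefficient of $1/N$ for even $n$.

The closest earlier results are these. Acharya and Gu\c{t}\u{a} \cite{ag} found the order $(\log N)/N$ for a qubit, without the constant. Flammia and O'Donnell \cite{fo} found the dependence on dimension and rank up to logarithmic factors. Hayashi, Dasgupta, and Warsi \cite{hdw} solved the problem exactly for a state that is known to be pure. Further comparisons follow the individual results.

In section \ref{prelim}, we fix notation and list the standard facts that we use. In section \ref{rule}, we derive the rule of succession and prove that it is Bayes optimal. In section \ref{risk}, we bound its risk and give a matching lower bound for all strategies. Section \ref{qubit} solves the qubit, and section \ref{agree} treats observers with other priors. In section \ref{least}, we find the $1/N$ term and the priors that it singles out. We conclude in section \ref{con}.

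\section{Risks and Young Diagrams}
\label{prelim}

Let $\rho$ be an $n\times n$ density matrix, $n\ge2$, with eigenvalues $p_1\ge\ldots\ge p_n$. A {\it strategy\/} is a measurement on $\rho^{\otimes N}$, followed by the announcement of a density matrix $\sigma$ for the next copy. Its {\it loss\/} is $D(\rho\|\sigma)=\Tr\rho(\log\rho-\log\sigma)$. This bounds the relative entropy between the true and announced probabilities for any measurement on that copy. The {\it risk\/} $R(\rho)$ is the expected loss, and the {\it minimax risk\/} is
\begin{equation}
R^*_N(n,r)=\inf_{\rm strategies}\ \sup_{{\rm rank}\,\rho\le r}R(\rho).
\end{equation}
The case $r=n$ assumes nothing about $\rho$. Throughout,
\begin{equation}
k=\min(r,\lfloor n/2\rfloor),\qquad M=N+1.
\end{equation}
Logarithms are natural, $S$ and $H$ are the von Neumann and Shannon entropies, and a number added to a matrix stands for that multiple of the identity.

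If an observer's posterior for $\rho$ has mean $\rb$, her expected loss is
\begin{equation}
\Ex D(\rho\|\sigma)=S(\rb)-\Ex S(\rho)+D(\rb\|\sigma),
\label{bayes}
\end{equation}
so she should announce $\rb$ \cite{tk}. The smallest prior average of the risk is the {\it Bayes risk}. For a prior supported on ranks at most $r$, it is a lower bound on $R^*_N(n,r)$.

A {\it diagram\/} $\lambda$ with $N$ boxes is a list of integers $\lambda_1\ge\ldots\ge\lambda_n\ge0$ that sum to $N$. Its rows are counted without the empty ones. We write $\lambda+e_j$ for $\lambda$ with a box added to row $j$, and omit terms in which this is not a diagram. The following facts are standard \cite{rep,ow}.

\stmt{Fact 1} Under permutations and $U(n)$, the space $(\mathbb C^n)^{\otimes N}$ splits into blocks ${\cal S}_\lambda\otimes V_\lambda$, on which $\rho^{\otimes N}$ acts as $1\otimes\pi_\lambda(\rho)$. Block $\lambda$ has probability $f_\lambda s_\lambda(p)$, where $f_\lambda=\dim{\cal S}_\lambda$ and $s_\lambda$ is the Schur polynomial. This vanishes if the number of rows exceeds the rank of $\rho$. Every weight of $V_\lambda$ is majorized by $\lambda$. With $l_i=\lambda_i+n-i$,
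\begin{equation}
f_\lambda=N!\,\frac{\prod_{i<j}(l_i-l_j)}{\prod_i l_i!},\quad
\dim V_\lambda=\prod_{i<j}\frac{l_i-l_j}{j-i}.
\label{dims}
\end{equation}

\stmt{Fact 2} $V_\lambda\otimes\mathbb C^n=\bigoplus_jV_{\lambda+e_j}$. Let $X$ be the sum of the $N$ operators that swap copy $N+1$ with an earlier copy. On ${\cal S}_\lambda\otimes V_{\lambda+e_j}$, $X$ equals $\lambda_j+1-j$.

\stmt{Fact 3} Apply Robinson--Schensted row insertion to $N+1$ independent letters, whose probabilities are the $p_i$ in any order. The last two shapes are $\lambda$ and $\lambda+e_j$ with probability $f_\lambda s_{\lambda+e_j}(p)$.

\stmt{Fact 4} $f_\lambda s_\lambda(p)\le(N+1)^{n(n-1)/2}e^{-ND(\lambda/N\|p)}$ \cite{kw}. Call $\lambda$ {\it typical\/} if $\max_i|\lambda_i/N-p_i|\le N^{-1/3}$. For fixed $n$, the atypical diagrams then have {\it negligible\/} probability, meaning smaller than every power of $1/N$, uniformly in $p$.

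\medskip
Finally, let $v_\lambda$ be the unit highest-weight vector of $V_\lambda$. {\it Keyl's measurement\/} \cite{keyl} first finds $\lambda$, and then measures $V_\lambda$ with the overcomplete set $\pi_\lambda(U)v_\lambda$. The outcome $(\lambda,U)$ has probability
\begin{equation}
f_\lambda\,\dim V_\lambda\;\Delta_\lambda(U^\dagger\rho U)\,dU.
\label{keyl}
\end{equation}
Here $dU$ is the Haar measure, and $\Delta_\lambda(\rho)=\langle v_\lambda|\pi_\lambda(\rho)|v_\lambda\rangle$. This equals the product over $i$ of the leading $i\times i$ minor of $\rho$ raised to the power $\lambda_i-\lambda_{i+1}$, with $\lambda_{n+1}=0$.

\section{A Quantum Rule of Succession}
\label{rule}

Suppose that an $n$-sided die has shown face $i$ on $N_i$ of $N$ throws. The classical rule of succession assigns that face the probability $(N_i+K)/(N+nK)$, where $K$ depends on the prior. Laplace's choice is $K=1$.

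For a quantum system, we make Keyl's measurement and announce
\begin{equation}
\sigma_K=U\,\frac{\diag\lambda+K}{T}\,U^\dagger,\qquad T=N+nK.
\label{succ}
\end{equation}
We call this strategy {\it rule $K$}, for any real $K\ge1$, and write $R_K(\rho)$ for its risk.

For integer $K$, let $\nu_K$ be the distribution of the reduced state of a uniformly random pure state in $\mathbb C^n\otimes\mathbb C^K$ \cite{zs}. Thus $\nu_1$ is uniform on pure states. The prior $\nu_n$ is the flat measure $d\rho$, which is the one used for the qubit in \cite{sred}.

\stmt{Theorem 1} With the prior $\nu_K$, the posterior mean after Keyl's measurement is $\sigma_K$. Rule $K$ minimizes the average loss over all strategies, and does so conditionally on each $\lambda$ that has positive probability.

\medskip
To prove this, note that $\rho^{\otimes N}$ is block diagonal. Any strategy can therefore be preceded by a measurement of $\lambda$ without changing its statistics; this is what gives meaning to conditioning on $\lambda$. So we may assume that each effect $E$ (or effect density, for continuous outcomes) lies in one block.

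The $N$th moment of a random pure state is the normalized symmetric projector. Its partial trace is
\begin{equation}
\int\rho^{\otimes N}d\nu_K=\frac{Z_N}{nK(nK+1)\cdots(nK+N-1)},
\end{equation}
where $Z_N=\sum_\tau K^{{\rm cycles}(\tau)}\tau$ is a sum over permutations. Sorting the permutations of $N+1$ objects by what they do to the last one gives $Z_{N+1}=(Z_N\otimes1)(K+X)$. Also, $Z_N$ is central in the group algebra, and so is a scalar on each block. The posterior mean is therefore
\begin{equation}
\rb=\frac{\Tr_{1\ldots N}[(E\otimes1)Z_{N+1}]}{T\,\Tr EZ_N}=\frac{\Lambda+K}{T},
\label{post}
\end{equation}
where $\Lambda$ is the sum of the $N$ one-copy marginals of $E/\Tr E$.

If $Q$ is a projector of rank $m$, then $\Tr Q\Lambda$ is an expectation value of the sum of $Q$ over the $N$ copies. By Fact 1, this is at most $\lambda_1+\ldots+\lambda_m$. Hence the spectrum of $\Lambda$ is majorized by $\lambda$, and $S(\rb)\ge S(\sigma_K)$. For Keyl's effects we have $\Lambda=U(\diag\lambda)U^\dagger$, because $v_\lambda$ has weight $\lambda$. The theorem now follows from \eq{bayes}, since the mean of $S(\rho)$ given $\lambda$ does not depend on the strategy.

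The case $K=1$, including the use of majorization, is due to Hayashi, Dasgupta, and Warsi \cite{hdw}. Shchesnovich \cite{shch} gave explicit posterior means for separate measurements on the copies. Blume-Kohout \cite{hedge} proposed a different quantum version of the classical rule, based on a modified likelihood.

\section{The Risk of the Rule}
\label{risk}

Theorem 1 concerns an average over a prior. We now ask how the rule performs on each individual $\rho$. We first turn this into a question about boxes.

Draw a diagram $\mu$ with $M$ boxes with probability $f_\mu s_\mu(p)$, and set $x_j=\mu_j+n-j$. Remove a box from row $J$, where $J=j$ has probability $f_{\mu-e_j}/f_\mu$, and call the result $\lambda$. By \eq{dims},
\begin{equation}
h_j\equiv M\,P(J{=}j|\mu)=x_j\prod_{a\ne j}\Big(1-\frac1{x_j-x_a}\Big).
\label{hj}
\end{equation}
Given $\mu$ and $J=j$, choose a second row $I\ge j$ according to
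\begin{equation}
w_m\equiv P(I\le m|\mu,j)=\prod_{a>m}\Big(1-\frac1{x_j-x_a}\Big)
\label{wm}
\end{equation}
for $j\le m\le n$. Replacing $x_a$ by its lower bound $n-a$ makes this product telescope, so
\begin{equation}
w_m\le1-(n-m)/x_j.
\label{tele}
\end{equation}

\stmt{Lemma 1} $R_K(\rho)=\Ex\log[T/(\lambda_I+K)]-S(\rho)$.

\medskip
To see this, write $-\Tr\rho\log\sigma_K$ as the sum over $i$ of $(U^\dagger\rho U)_{ii}\log[T/(\lambda_i+K)]$. The product $\Delta_\lambda(\rho)\rho_{ii}$ is the expectation value of $\pi_\lambda(\rho)\otimes\rho$ in $v_\lambda\otimes|i\rangle$. Integrating over $U$ with \eq{keyl} and Schur's lemma, we find that the pair $(\lambda,i)$ has weight
\begin{equation}
\sum_jf_\lambda s_{\lambda+e_j}(p)\frac{\dim V_\lambda}{\dim V_{\lambda+e_j}}
\big\|Q_j(v_\lambda\otimes|i\rangle)\big\|^2,
\label{weight}
\end{equation}
where $Q_j$ projects onto $V_{\lambda+e_j}$.

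Let $V'$ be the span of $v_\lambda$ under $U(m)$. The raising operators $|a\rangle\langle b|$ with $a<b$ and $b>m$ annihilate $V'\otimes\mathbb C^m$. The highest-weight vectors of this space for $U(m)$ are thus also highest-weight vectors for $U(n)$. So on $V'\otimes\mathbb C^m$, $Q_j$ vanishes if $j>m$, and is the corresponding $U(m)$ projector if $j\le m$. In the latter case its partial trace over $\mathbb C^m$ is a scalar, equal to a ratio of $U(m)$ dimensions. With $\mu=\lambda+e_j$, this gives
\begin{equation}
\sum_{i\le m}\big\|Q_j(v_\lambda\otimes|i\rangle)\big\|^2
=\prod_{a\le m,\,a\ne j}\frac{x_j-x_a}{x_j-x_a-1}.
\end{equation}
Dividing by the value at $m=n$ yields \eq{wm}. Thus \eq{weight} is the probability of $\lambda$ and $I=i$, which proves Lemma 1.

Now define
\begin{equation}
z_j=\mu_j+K,\qquad y_j=z_j-1,\qquad u_j=h_j/y_j,
\end{equation}
with $u_j=0$ when $h_j=0$. Note that $\lambda_J+K=y_J$, while $\lambda_i+K=z_i$ for $i\ne J$.

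\stmt{Lemma 2} (a) $\sum_{j\le m}h_j\le\sum_{j\le m}\mu_j$. (b) If either $m$ or the number of rows of $\mu$ is at most $2K-1$, then $\sum_{j\le m}u_j\le m$.

\medskip
Since $h_j=0$ on empty rows, we may assume that $\mu_m>0$. Consider the partial fraction expansion
\begin{equation}
\prod_{a\le m}\Big(1-\frac1{\zeta-x_a}\Big)=1-\sum_{j\le m}\frac{\omega^{(m)}_j}{\zeta-x_j}.
\end{equation}
Here $\omega_j^{(m)}\ge0$ is the product in \eq{hj} restricted to $a\le m$; we drop the superscript when it is $m$. Expanding at large $\zeta$ gives $\sum\omega_j=m$ and $\sum\omega_jx_j=\sum x_j-m(m-1)/2$. By \eq{tele},
\begin{equation}
h_j\le\omega_j(x_j-n+m)=\omega_j(\mu_j+m-j),
\end{equation}
and summing over $j\le m$ proves (a).

Dividing by $y_j$ instead gives $u_j\le\omega_j+\omega_jb_j/y_j$, where $b_j=m-j+1-K$. Both $b_j$ and $y_j$ are nonincreasing in $j$, and $b_m\le0$. Hence $b_j/y_j\le b_j/y_*$ for every $j\le m$, where $y_*$ is the value of $y_j$ at the first $j$ with $b_j\le0$. Next, $\omega_j^{(m)}\le\omega_j^{(l)}$ for $j\le l\le m$, so
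\begin{equation}
\sum_{j\le m}\omega_j(m-j)=\sum_{l<m}\sum_{j\le l}\omega_j\le\sum_{l<m}l=\frac{m(m-1)}2.
\end{equation}
Therefore $\sum\omega_jb_j\le m[(m+1)/2-K]\le0$, which proves (b).

We will use (b) through summation by parts. It implies that $\sum_{j\le m}u_ja_j\le\sum_{j\le m}a_j$ whenever $a_1\ge\ldots\ge a_m\ge0$.

\stmt{Lemma 3} Let $\theta_j=P(J{=}j)$. Then $\sum_{j\le m}\theta_j\ge\sum_{j\le m}p_j$ for every $m$.

\medskip
For this, use Fact 3, giving the $j$th largest letter the probability $p_j$. A letter can only bump a strictly larger one. So when the last letter is one of the $m$ largest, the new box appears in one of the first $m$ rows.

We can now state our main bound.

\stmt{Theorem 2} If $\rho$ has rank at most $r$ and $K\ge(r+1)/2$, then for every $N$,
\begin{equation}
R_K(\rho)\le\frac{k(n-k)}{M}\log\Big(1+\frac{2M}{kK}\Big)+\frac{n(K+r)}M.
\label{upper}
\end{equation}
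Conversely, the Bayes risk of $\nu_k$, and hence $R^*_N(n,r)$, is at least
\begin{equation}
\frac{k(n-k)}{N+nk}\,\log\frac{N+nk}{2k^2}.
\label{lower}
\end{equation}

We begin with \eq{upper}. By Lemma 1, $R_K=A+\Ex B(\mu)$, where
\begin{align}
A&=\Ex\log(T/y_J)-S(\rho),\nonumber\\
B(\mu)&=\Ex\Big[\log\frac{y_J}{\lambda_I+K}\,\Big|\,\mu\Big].
\end{align}
Lemma 3 gives $\Ex(-\log p_J)\le S(\rho)$. Jensen's inequality and Lemma 2(b) then give
\begin{equation}
A\le\Ex\log\frac{Tp_J}{y_J}
\le\log\Big(\frac TM\,\Ex\sum_ju_jp_j\Big)\le\log\frac TM,
\label{Abound}
\end{equation}
which is at most $nK/M$.

To bound $B$, we introduce
\begin{equation}
g(t)=\frac{t\log t}{t-1},\qquad g(1)=1.
\end{equation}
For $t\ge1$ this function is increasing and is at most $1+\log t$. Also, $g(t)-\log t\to0$ as $t\to\infty$. If $h_j>0$ and $i>j$, then $x_j-x_i>y_j-z_i\ge0$, and $P(I{=}i|\mu,j)=w_i/(x_j-x_i)$. Therefore
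\begin{equation}
MB(\mu)\le\sum_{j\le r}\sum_{i>j}u_j\,g\Big(\frac{z_j}{z_i}\Big)
\le\sum_{j\le r}\sum_{i>j}g\Big(\frac{z_j}{z_i}\Big).
\label{Bg}
\end{equation}
The second step is summation by parts in $j$ at fixed $i$. It uses Lemma 2(b) only for $m\le\min(r,n-1)$. Since $z_i=K$ for $i>r$, we obtain
\begin{equation}
MB(\mu)\le nr+\sum_{j\le r}(n+1-2j)\log(z_j/K).
\label{Blog}
\end{equation}
The terms with $j>k$ are nonpositive. The other coefficients lie between 1 and $n$, and sum to $k(n-k)\ge kn/2$. By concavity of the logarithm, the sum is at most $k(n-k)\log[1+2M/(kK)]$. This proves \eq{upper}.

For \eq{lower}, set $K=k$, so that $T=N+nk$. By Theorem 1, the Bayes risk of $\nu_k$ is $\Ex S(\sigma_k)-\Ex S(\rho)$. Let $\rho'$ be the {\it other\/} reduced state of the random vector in $\mathbb C^n\otimes\mathbb C^k$. It has the same nonzero eigenvalues as $\rho$, and so yields the same distribution of $\lambda$. Apply Theorem 1 to $\rho'$, with $n$ and $k$ exchanged. Its posterior mean has the $k$ eigenvalues $q_i=(\lambda_i+n)/T$. Concavity of $S$ and of $\log\det$ gives
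\begin{equation}
\Ex S(\rho)\le\Ex H(q),\qquad
\Ex\sum_{i\le k}\log q_i\ge\Ex\log\det\rho'.
\label{conc}
\end{equation}
Furthermore,
\begin{align}
&T[S(\sigma_k)-H(q)]\nonumber\\
&\quad=\sum_{i\le k}\Big[(\lambda_i+k)\log\frac{\lambda_i+n}{\lambda_i+k}
+(n-k)\log\frac{\lambda_i+n}k\Big]\nonumber\\
&\quad\ge(n-k)\sum_{i\le k}\log(Tq_i/k).
\label{diff}
\end{align}

Now $\rho'$ is a complex Wishart matrix divided by its trace. The determinant of that matrix is a product of gamma variables of shapes $n,\ldots,n-k+1$, and its trace is a gamma variable of shape $nk$. The digamma function obeys $\log(a-1)\le\psi(a)\le\log a$, so
\begin{equation}
\Ex\log\det\rho'=\sum_{i=0}^{k-1}\psi(n-i)-k\psi(nk)\ge-k\log2k.
\end{equation}
Combining this with eqs.$\,$(\ref{conc}) and (\ref{diff}) proves \eq{lower}.

At fixed $n$, Theorem 2 says that
\begin{equation}
R^*_N(n,r)=k(n-k)\frac{\log N}N+O(1/N),
\end{equation}
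and $r=n$ gives \eq{main}. The theorem is also sharp when $n$ grows. Take $K=r$, and use $r/3\le k\le r$. For all $N\ge rn$, both bounds are then within absolute constant factors of $(rn/N)\log(2N/r^2)$. So for $\epsilon$ below an absolute constant, the number of copies needed for risk $\epsilon$ is
\begin{equation}
N=\Theta\Big(\frac{rn}\epsilon\log\frac n{r\epsilon}\Big).
\label{copies}
\end{equation}

Flammia and O'Donnell \cite{fo} showed that $rn/\epsilon$ copies, times logarithmic factors, give loss $\epsilon$ with constant probability. A recent report \cite{laif} records $O((rn/\epsilon)\log(n/\epsilon))$ as the best known bound of that kind, and announces that a logarithm is necessary. By Markov's inequality, our upper bound also holds with constant probability. It replaces $n$ by $n/r$ in the logarithm, so that $O((n^2/\epsilon)\log(1/\epsilon))$ copies suffice for an arbitrary state.

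Lemmas 1 and 3 adapt calculations from O'Donnell and Wright's analysis of Keyl's measurement \cite{ow}. The probabilities $h_j/M$ form Kerov's cotransition measure \cite{kerov}, for which partial fractions are the usual tool. \Eq{Abound} imitates the standard proof for Laplace's rule.

\section{The Exact Answer for a Qubit}
\label{qubit}

For a coin, Laplace's rule is not minimax, even asymptotically \cite{bs}. For a qubit, it is exactly minimax.

\stmt{Theorem 3} For every $N$, rule 1 attains
\begin{equation}
R^*_N(2,2)=\log(N+2)-\frac{N+1}{N+2}\log(N+1).
\label{exact}
\end{equation}

By Theorem 1, the right side is the Bayes risk of $\nu_1$. We must show that $R_1(\rho)$ never exceeds it. Lemmas 2(a) and 3 give $\Ex\mu_1/M\ge p_1$, so
$S(\rho)\ge H(\Ex\mu/M)\ge\Ex H(\mu/M)$.

Write $\mu=(a,b)$ and $t=a-b+1$. Then $h_1=(a+1)(t-1)/t=a-b/t$ and $h_2=b+b/t$. If $J=1$, then $I=2$ with probability $1/t$. Lemma 1 now gives
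\begin{equation}
R_1(\rho)\le\log\frac{M+1}M+\frac1M\,\Ex\Phi,
\end{equation}
where
\begin{equation}
\Phi=\frac bt\log\frac ab+\frac{(t+b)(t-1)}{t^2}\log\frac a{b+1}.
\end{equation}
So it suffices to show that $\Phi\le\Phi_0\equiv M(\log M)/(M+1)$.

For $b=0$ we have equality, and for $a=b$ we have $\Phi=0$. Otherwise, let $\xi=b/a$. The inequality $\log(1/\xi)\le(1-\xi)/\sqrt\xi$ gives $b\log(a/b)\le(t-1)\sqrt\xi$. Using this in both terms of $\Phi$, we get
\begin{equation}
\Phi\le\frac{t-1}t\Big(\log\frac a{b+1}+2\sqrt\xi\Big).
\end{equation}
Since $t\le M+1$ and $M=a(1+\xi)$, we are done if
\begin{equation}
2\sqrt\xi-\log(1+\xi)\le\log(b+1).
\end{equation}
The left side increases with $\xi$. At $\xi=1$, $1/2$, and $1/6$, it is less than $\log4$, $\log3$, and $\log2$, respectively. This covers every diagram but five, which we check directly:
\[
\begin{array}{c|ccccc}
(a,b)&(2,1)&(3,1)&(4,1)&(5,1)&(3,2)\\ \hline
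\Phi<{}&0.35&0.73&1.00&1.21&0.41\\
\Phi_0>{}&0.82&1.10&1.34&1.53&1.34
\end{array}
\]
This proves Theorem 3.

\Eq{exact} is the value found in \cite{hdw} for a qubit known to be pure. Thus knowledge of purity does not improve the worst case at all. Koyama, Matsuda, and Komaki \cite{kmk} solved the mixed-state problem for a single copy; see also \cite{qtf}. The choice of measurement matters here. For the fixed $x$, $y$, and $z$ measurements considered in \cite{sred}, Ferrie and Blume-Kohout \cite{fbk} showed that the worst-case risk is at least of order $N^{-1/2}$.

\section{Agreement among Observers}
\label{agree}

Consider now an observer whose prior is $e^{F(\rho)}d\rho$, with $F$ continuously differentiable on the closed set of density matrices. Let $G(\rho)$ be the hermitian gradient defined by $\delta F=\Tr G\,\delta\rho$, with its additive constant fixed by $\Tr\rho G=0$. We define her {\it bias\/} $L$ by
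\begin{equation}
L^2=\max_\rho\Tr\rho\,G(\rho)^2.
\end{equation}
Her prior need not have any symmetry. In this section, $T=N+n^2$.

\stmt{Theorem 4} Suppose that $L^2\le nT/32$. For every outcome of Keyl's measurement, her posterior mean obeys
\begin{equation}
\|\rb-\sigma_n\|_1\le3L/T.
\label{close}
\end{equation}
Moreover, for every $\rho$,
\begin{equation}
D(\rho\|\rb)\le D(\rho\|\sigma_{3n/4})+\frac{n^2/2+32L^2/n}T.
\label{same}
\end{equation}

To prove this, work in the basis where $U=1$, and write $\sigma=\sigma_n$. Give the positive matrices $\Omega$ a density proportional to
\begin{equation}
\Delta_\lambda(\Omega)\,e^{-\Tr\Omega}\,e^{F(\Omega/\Tr\Omega)}.
\label{cone}
\end{equation}
By homogeneity, $\rho=\Omega/\Tr\Omega$ has the posterior distribution, and $\Tr\Omega$ is an independent gamma variable with mean $T$. Thus $\Ex\Omega=T\rb$.

In the integral of \eq{cone}, substitute $\Omega\to b\Omega b^\dagger$, with $b$ lower triangular. This multiplies $\Delta_\lambda(\Omega)d\Omega$ by $\prod_i|b_{ii}|^{2(\lambda_i+n)}$. Set $b=1+\varepsilon\beta$, and differentiate at $\varepsilon=0$; this is allowed because $F$ and $G$ are bounded. We get
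\begin{equation}
{\rm Re}\Tr\beta\,(T\sigma-T\rb+C)=0,\qquad C=\Ex(\rho G),
\end{equation}
for every lower triangular $\beta$. It follows that
\begin{equation}
T(\rb-\sigma)=W+W^\dagger,
\label{stein}
\end{equation}
where $W$ is the upper triangle of $C$ with its diagonal halved.

Let $Y=\Tr W^\dagger\sigma^{-1}W$. Since $\sigma$ is diagonal, $Y\le\Tr C^\dagger\sigma^{-1}C$. The matrix Cauchy--Schwarz inequality gives $C^\dagger\rb^{-1}C\le\Ex(G\rho G)$. So if $\gamma$ is the least number with $\rb\le\gamma\sigma$, then $Y\le\gamma L^2$. Completing the square shows that, for any $\alpha>0$,
\begin{equation}
\pm(W+W^\dagger)\le\alpha\sigma+W^\dagger\sigma^{-1}W/\alpha\le\alpha\sigma+Y/\alpha.
\label{square}
\end{equation}

Take $\alpha=T/2$, and use $\sigma\ge n/T$. Then $\gamma\le3/2+2Y/(nT)\le3/2+\gamma/16$. Hence $\gamma\le2$ and $Y\le2L^2$. Since $\|W\|_1\le\|\sigma^{1/2}\|_2\|\sigma^{-1/2}W\|_2=\sqrt Y$, \eq{close} follows.

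Next take $\alpha=16L^2/n\le T/2$, so that $Y/\alpha\le n/8$. (If $L=0$, then $W=0$ and the next line holds with $\alpha=0$.) Eqs.$\,$(\ref{stein}) and (\ref{square}) give
\begin{align}
T\rb&\ge(1-\alpha/T)(\diag\lambda+n)-n/8\nonumber\\
&\ge(1-\alpha/T)(\diag\lambda+3n/4).
\end{align}
That is, $\rb\ge(1-\alpha/T)[1-n^2/(4T)]\,\sigma_{3n/4}$. The logarithm is operator monotone, and $-\log(1-x)\le2x$ for $0\le x\le1/2$. This proves \eq{same}.

Since $3n/4\ge(n+1)/2$, Theorem 2 applies to the right side of \eq{same}. So every observer of fixed bias attains \eq{main}, with the optimal constant. By \eq{close}, two such observers differ by $O(1/N)$ on the probability of any outcome for the next copy. This holds for all data, and is much smaller than the usual statistical error of order $N^{-1/2}$.

This is a quantitative form of the conclusion of \cite{sred}. Some hypothesis on the priors is needed, as the examples of Fuchs and Schack \cite{fs} show. The identity (\ref{stein}) is in the spirit of the Stein--Haff identity for Wishart matrices \cite{haff}.

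\section{Least Favorable Priors for Density Matrices}
\label{least}

A prior may reasonably be called noninformative if its Bayes risk is as large as possible \cite{kmk,qtf}. By Theorem 2, $\nu_k$ has this property to leading order. Many values of $K$ are minimax to that order, however, and to choose among them we need the next term.

For $p_1\ge\ldots\ge p_k>0$ with sum one, define
\begin{align}
\Gamma(p)={}&\frac{k-1}2+(n-k)\sum_{j\le k}\Big(1+\log\frac{p_j}k\Big)\nonumber\\
&+\sum_{j<i\le k}g(p_j/p_i).
\end{align}
This is at most a constant plus $\sum_j(n+1-2j)\log p_j$, so it tends to $-\infty$ as $p_k\to0$. It therefore has a maximum, $\Gamma_*$.

\stmt{Theorem 5} Fix $n$ and $r$, and suppose that $n$ is even or that $r\le n/2$. Then
\begin{equation}
R^*_N(n,r)=\frac{k(n-k)\log N+\Gamma_*+o(1)}N.
\label{second}
\end{equation}
The worst-case risk of rule $k$ has the same expansion. For every other fixed $K\ge1$, it is larger by at least a positive multiple of $1/N$ at large $N$.

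\medskip
We need one more lemma. Let $c=\lambda_J+1-J$, and let square brackets denote divided differences.

\stmt{Lemma 4} If $\phi$ is smooth and compactly supported, then, uniformly in $p$,
\begin{align}
\Ex\phi(c/N)={}&\sum_ap_a\phi(p_a)+\frac1{2N}\sum_{a,b}p_ap_b\,\phi'[p_a,p_b]\nonumber\\
&-\frac1{2N}\sum_ap_a^3\phi''(p_a)+O(N^{-3/2}).
\label{smooth}
\end{align}

By Fact 2, the left side is $\langle\phi(X/N)\rangle$ in the state $\rho^{\otimes M}$. In the eigenbasis of $\rho$, write $X/N=1\otimes\rho+\Xi$, with $\Xi=\sum\Xi_{ab}\otimes|a\rangle\langle b|$. Here $\Xi_{ab}$ is the average of $|b\rangle\langle a|-p_a\delta_{ab}$ over the first $N$ copies. These averages have mean zero and fourth moments $O(N^{-2})$, and
$\langle\Xi_{ab}\Xi_{ba}\rangle=(p_b-p_a^2\delta_{ab})/N$.

Expand $e^{itX/N}$ to second order in $\Xi$ with Duhamel's formula. The remainder is an integral, over a simplex of volume $|t|^3/6$, of terms $\langle U_1\Xi U_2\Xi U_3\Xi U_4\rangle$. The $U_i$ are unitary, and we can arrange that only $U_3$ acts on the first $N$ copies. The Cauchy--Schwarz inequality, applied at $U_3$, bounds each term by $O(N^{-1})\,O(N^{-1/2})$.

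Now integrate against the Fourier transform of $\phi$. The first-order term vanishes, and the second-order term is $\sum_{a,b}p_a\langle\Xi_{ab}\Xi_{ba}\rangle\phi[p_a,p_a,p_b]$. The identity $\phi[x,x,y]+\phi[x,y,y]=\phi'[x,y]$ turns this into \eq{smooth}.

We turn to the upper bound in Theorem 5, with $K=k$. Our hypothesis ensures that $\min(r,n-1)\le2K-1$, so eqs.$\,$(\ref{Bg}) and (\ref{Blog}) still hold. By compactness, it is enough to treat a sequence of states whose spectra $p$ converge as $N\to\infty$. Suppose that the limit $p^\infty$ has $s$ nonzero entries. Call the rows $j\le s$ {\it long\/} and the others {\it short}. The quantities that we average over $\mu$ are polynomially bounded in $N$, so by Fact 4 we may take $\mu$ to be typical. Long rows then have length of order $N$, and short rows have length $o(N)$.

Consider first the long rows in $A$. Let $\chi$ be a smooth function of compact support that equals one on $[p_s^\infty/2,2]$ and zero below $p_s^\infty/4$. Then $\chi(c/N)$ is the indicator of $J\le s$. Lemma 4 with $\phi=\chi$ gives
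\begin{equation}
\sum_{j\le s}\theta_j=\sum_{j\le s}p_j+o(1/N).
\label{leak}
\end{equation}
With $\phi=-\chi\log$, it gives
\begin{equation}
\Ex\phi(c/N)=-\sum_{j\le s}p_j\log p_j+\frac{s^2-1+o(1)}{2N}.
\end{equation}
Since $y_J=c+J-1+K$, for $J\le s$ we have
\begin{equation}
\log\frac T{y_J}=-\log\frac cN+\frac{nK}N-\frac{J-1+K}{Np_J}+o(1/N).
\end{equation}
Lemmas 2(a) and 3, with Fact 4, show that $\theta_j-p_j\to0$. So the terms of $A$ with $j\le s$, including those in $-S(\rho)$, add up to
\begin{equation}
\frac1N\Big[\frac{s-1}2+(n-s)K+o(1)\Big].
\label{Along}
\end{equation}

Next consider the short rows in $A$. They form a diagram $\mu'$ in dimension $n-s$, with at most $2K-1$ rows. By \eq{hj},
\begin{equation}
u_{s+j}(\mu)=[1+O(1/N)]\,u_j(\mu').
\label{ushort}
\end{equation}
Using $\log x\le x-1$, their contribution to $A$ is at most
\begin{equation}
\sum_{j>s}(p_j-\theta_j)\log p_j+\frac TM\,\Ex\sum_{j>s}u_jp_j-\sum_{j>s}\theta_j,
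\end{equation}
where terms with $p_j=0$ are omitted. The first sum is nonpositive by Lemma 3. By \eq{ushort} and Lemma 2(b), the second term is at most $[1+O(1/N)]\sum_{j>s}p_j$, up to a negligible error. Since $\sum_{j>s}p_j\to0$, \eq{leak} shows that the total is at most $o(1/N)$. Thus \eq{Along} is an upper bound on all of $A$.

Now consider $B$. If $s<k$, then $z_k=o(N)$, and its coefficient in \eq{Blog} is positive. If $s>k$, then $n=2k$, and $z_{k+1}$ is of order $N$ with coefficient $-1$. In either case $NR_k-k(n-k)\log N\to-\infty$. We may therefore assume that $s=k$.

The argument for \eq{Bg} bounds the contribution of $J\le k$ to $MB$ by $\sum_{j\le k}\sum_{i>j}g(z_j/z_i)$. This equals
\begin{align}
&\sum_{j<i\le k}g(p_j/p_i)+(n-k)\sum_{j\le k}\log\frac{Np_j}K\nonumber\\
&\qquad-k\sum_{i>k}\log\frac{z_i}K+o(1).
\label{Blong}
\end{align}

We claim that the negative sum here pays for the contribution of $J>k$. That contribution is present only if $n=2k$. Fix $J=j>k$, and let $l=n-j\le K$. For $i>j$ we have $\lambda_j-\lambda_i=(x_j-x_i-1)-(i-j)$, and \eq{wm} gives $(w_i-w_{i-1})(x_j-x_i-1)=w_{i-1}$. Averaging over $I$, and using \eq{tele} with $x_j=\lambda_j+1+l$, we find
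\begin{equation}
\Ex(\lambda_j-\lambda_I)=\sum_{m=j}^{n-1}(2w_m-1)
\le\frac{l\lambda_j}{\lambda_j+1+l}\le\frac{K\lambda_j}{y_j}.
\end{equation}
If $\lambda_j=0$ there is no contribution. Otherwise, convexity in $\lambda_I$ gives
\begin{equation}
\log\frac{y_j}{\lambda_I+K}\le\frac{\lambda_j-\lambda_I}{\lambda_j}\log\frac{y_j}K.
\end{equation}
So row $j$ contributes at most $Ku_j\log(z_j/K)$ to $MB$. By \eq{ushort} and Lemma 2(b), the sum over $j>k$ is at most $K\sum_{j>k}\log(z_j/K)+o(1)$. Since $K=k$, this proves the claim. Adding \eq{Along}, we have
\begin{equation}
NR_k\le k(n-k)\log N+\Gamma(p^\infty)+o(1),
\end{equation}
which is the upper bound in \eq{second}.

Suppose next that the states have rank $k$, and that $p^\infty$ has $k$ {\it distinct\/} positive entries. Let $K\ge1$ be arbitrary. The short rows are empty, so $A$ equals \eq{Along}. For $j\le k$, every difference $x_j-x_a$ with $a\ne j$ is of order $N$. Hence $u_j$, $w_i$, and $(y_j-z_i)/(x_j-x_i)$ are all $1+O(1/N)$, and $MB$ equals \eq{Blong}. Therefore
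\begin{align}
NR_K={}&k(n-k)\log N+\Gamma(p)\nonumber\\
&+(n-k)\Big(K-k-k\log\frac Kk\Big)+o(1).
\label{point}
\end{align}
Since this holds along every such sequence, it holds uniformly on compact sets of these spectra. The quantity in parentheses is positive unless $K=k$, and $\Gamma$ is continuous. This proves the last statement of Theorem 5.

It remains to show that no other strategy does better. Given $\epsilon>0$, choose a small closed ball $\cal B$ (in the maximum norm) of spectra with $k$ distinct positive entries, on which $\Gamma\ge\Gamma_*-\epsilon$. Let ${\cal B}_\pm$ be the concentric balls whose radii differ from that of $\cal B$ by $\pm N^{-1/3}$. Take any strategy, and mix its announcement with the maximally mixed state, given weight $N^{-2}$. This raises its risk by $O(N^{-2})$, and bounds its loss $D$ by $\log(nN^2)$.

Let $D_k$ be the loss of rule $k$. Under the prior $\nu_k$, up to negligible errors,
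\begin{align}
\Ex[D;\,p\in{\cal B}_+]&\ge\Ex[D;\,\lambda/N\in{\cal B}]\nonumber\\
&\ge\Ex[D_k;\,\lambda/N\in{\cal B}]\nonumber\\
&\ge\Ex[D_k;\,p\in{\cal B}_-].
\end{align}
The first and last steps are Fact 4. The middle one is the conditional optimality in Theorem 1. The spectrum under $\nu_k$ has a continuous density that is positive near $\cal B$ \cite{zs}, so $\nu_k({\cal B}_-)/\nu_k({\cal B}_+)=1-O(N^{-1/3})$. Divide by $\nu_k({\cal B}_+)$ and use \eq{point}. The average risk over ${\cal B}_+$ is then at least $[k(n-k)\log N+\Gamma_*-\epsilon-o(1)]/N$. This completes the proof of Theorem 5.

The proof identifies priors that are least favorable to within $\epsilon/N$. They are unitarily invariant, have rank $k$, and concentrate near a maximizer of $\Gamma$. For $k\ge2$ the maximizer is not the flat spectrum, since splitting equal eigenvalues raises $g$ at first order and lowers $\sum\log p_j$ only at second order.

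This choice of prior is tied to the task of predicting the next copy from measured data. Hayashi \cite{hay} found the asymptotically minimax prior for a different task, the universal approximation of $\rho^{\otimes N}$ with no measurement. That prior is spread over states of full rank.

\section{Conclusions}
\label{con}

We have found the best rate at which subjective quantum probabilities can become objective. It is attained by making Keyl's measurement and treating the row lengths of the diagram as Laplace treated counts. The worst-case risk is $\lfloor n^2/4\rfloor(\log N)/N$ to leading order. All observers of bounded bias attain it, and their predictions agree to order $1/N$.

The same criterion tells us how much to favor pure states. For a qubit, the uniform prior on pure states is exactly least favorable. In higher dimensions, states of rank $\lfloor n/2\rfloor$ are least favorable to leading order, and for even $n$ the best number to add to each count is $n/2$.

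Two limitations remain. We have not found the coefficient of $1/N$ when $n$ is odd and $r>n/2$. Also, our upper bounds use a joint measurement on all the copies, and we have not determined the best constants when the copies must be measured one at a time.

\end{document}
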